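\documentclass[11pt]{amsart}
\usepackage{a4wide}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}

\newcommand{\eps}{\varepsilon}

\begin{document}
\title[The maximum mean subtree order]{A short proof of the asymptotic formula for the maximum mean subtree order}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The mean subtree order of a tree is the expected number of vertices in a uniformly random subtree. Cambie, Wagner and Wang proved that its maximum over trees with $n$ vertices is $n-2\log_2 n+O(1)$. Their argument first determines, with computer assistance, the extremal trees for a local version of the problem. We obtain the same formula, with explicit constants, from one short induction that needs neither a computer nor any earlier result on subtrees. Two supplementary sections give a short exchange argument, which recovers the local extremal trees and proves Jamison's caterpillar conjecture for all sufficiently large $n$.
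\end{abstract}

\maketitle

\section{Introduction}

By a \emph{subtree} of a tree $T$ we mean a nonempty connected subgraph. We write $|T|$ for the number of vertices of $T$, and $\mu_T$ for the \emph{mean subtree order}, the average of $|S|$ over all subtrees $S$. Averaging only over the subtrees that contain a given vertex $r$ gives the \emph{local mean subtree order} $\mu_T(r)$.

Both notions go back to Jamison \cite{jamison}. He showed that paths minimize $\mu_T$ among trees of a given order. He also conjectured that the maximizers, called \emph{optimal} trees, are caterpillars, meaning that their non-leaf vertices form a path. Mol and Oellermann \cite{mol} found caterpillars of order $n$ with mean subtree order $n-2\log_2 n+O(1)$, and the main theorem of Cambie, Wagner and Wang \cite[Theorem 1]{cww} says that no tree does better by more than a constant. Our purpose is to give a short proof of that theorem, in the following explicit form.

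\begin{theorem}\label{thm:main}
For $n\geq 22$, the largest mean subtree order $M_n$ of a tree with $n$ vertices satisfies
$$n-2\log_2 n-3<M_n<n-2\log_2 n+6.$$
\end{theorem}

The upper bound in \cite{cww} is reached in several steps. First, the maximum of the local mean is shown to be attained by a broom. This step uses a computer check of small cases and a machine-verified identity in six parameters. The broom is then optimized, and the result is applied to the branches at a centroid vertex in a case analysis. Finally, an inequality of Jamison leads from the local mean to the global one.

We avoid extremal trees altogether. Our starting point is a lemma that appears later in \cite[Section 4]{cww}: if $s$ subtrees contain the root, then on average they miss at least $\frac12\log_2 s$ vertices. The inductive proof given there bounds a certain local mean from below by $1$. Our observation is that if this local mean is kept, the same induction also shows that $\log_2 n-O(1)$ vertices are missed on average. We then root the tree at a centroid, as in \cite{cww}. The case analysis is replaced by the expansion of a product, and Jamison's inequality is not needed, because subtrees that avoid a centroid are small.

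The authors of \cite{cww} remark, without details, that their methods for counting the subtrees of an optimal tree should offer another route to the theorem. Those methods combine the lemma above with a structural study of optimal trees, which we do not require. The lemma is also a special case of Reimer's theorem on union-closed families \cite{reimer}, and Balla \cite{balla} used an induction in a similar spirit to bound the density of such families.

Sections~\ref{sec:local} and~\ref{sec:max} contain the complete proof of Theorem~\ref{thm:main}. The rest of the paper is a supplement. In Section~\ref{sec:broom} we show that the broom theorem, although no longer needed, has a short proof too. A \emph{broom} is a rooted tree formed by a path that starts at the root, possibly of length zero, and some leaves attached to its last vertex.

\begin{theorem}[{\cite[Theorem 3]{cww}}]\label{thm:broom}
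Every tree $T$ with root $r$ that maximizes $\mu_T(r)$ among rooted trees of the same order is a broom.
\end{theorem}

In Section~\ref{sec:cat} we combine the two arguments to obtain the following result, which to our knowledge is new. Jamison's conjecture was verified for $n\leq 24$ in \cite{mol} and is described as open in \cite{cww26}.

\begin{theorem}\label{thm:cat}
Every optimal tree of sufficiently large order is a caterpillar.
\end{theorem}

\section{Bounding the local mean subtree order}\label{sec:local}

Let $T$ be a tree with root $r$, and call a subtree \emph{rooted} if it contains $r$. Following \cite{cww}, we write $s(T)$ for the number of rooted subtrees and $\Delta(T)=|T|-\mu_T(r)$ for the \emph{defect}, the average number of vertices that they miss. If $T$ is the union of trees $T_1,\dots,T_k$, any two of which share only the root, then a rooted subtree of $T$ amounts to an independent choice of a rooted subtree in each $T_i$. Hence
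\begin{equation}\label{eq:union}
s(T)=\prod_{i=1}^k s(T_i),\qquad \Delta(T)=\sum_{i=1}^k\Delta(T_i).
\end{equation}

The first inequality below is the lemma from \cite{cww} mentioned in the introduction. The second is the one we are after.

\begin{proposition}\label{prop:local}
Every rooted tree $T$ with $m$ edges satisfies
$$4^{\Delta(T)}\geq s(T)\qquad\text{and}\qquad 2^{\Delta(T)}\geq 1+\frac m3.$$
\end{proposition}

\begin{proof}
We use induction on $m$. For $m=0$, both are equalities. If the root has degree at least two, split $T$ at the root into two trees with $m_1,m_2\geq1$ edges. Both claims follow from \eqref{eq:union}, since $(1+\frac{m_1}3)(1+\frac{m_2}3)\geq 1+\frac m3$.

Suppose now that the root $r$ has only one neighbor, and root the $m$-vertex tree $T-r$ at that neighbor. Let $s=s(T-r)$ and $\Delta=\Delta(T-r)$, and let $\mu=m-\Delta\geq1$ be the local mean of $T-r$ at its root. The rooted subtrees of $T$ are those of $T-r$ with $r$ added, together with $r$ alone. Thus
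\begin{equation}\label{eq:step}
s(T)=s+1,\qquad \Delta(T)=\frac{s\Delta+m}{s+1}=\Delta+\frac{\mu}{s+1}.
\end{equation}
Using the standard bound $(1+\frac1s)^{s+1}\leq4$, then Bernoulli's inequality, and then the hypothesis $4^\Delta\geq s$, we get
\begin{equation}\label{eq:key}
4^{\Delta(T)}\geq 4^\Delta\Big(1+\frac1s\Big)^{\mu}\geq 4^\Delta\Big(1+\frac\mu s\Big)\geq 4^\Delta+\mu.
\end{equation}
The right side is at least $s+1$, which proves the first claim. If $\mu\geq \frac m2$, then $9\mu=4\mu+5\mu\geq 2m+5$, so \eqref{eq:key} and the hypothesis $2^\Delta\geq\frac{m+2}3$ give
$$4^{\Delta(T)}\geq\frac{(m+2)^2+2m+5}{9}=\Big(1+\frac m3\Big)^2.$$
If $\mu<\frac m2$, then $\Delta(T)>\Delta>\frac m2$, and so $2^{\Delta(T)}>(\sqrt2)^m>(\frac43)^m\geq1+\frac m3$.
\end{proof}

\section{The maximum mean subtree order}\label{sec:max}

Recall that every tree with $n$ vertices has a \emph{centroid}, a vertex whose removal leaves only components with at most $\frac n2$ vertices. Indeed, take a vertex with the least sum of distances to the others: a step into a larger component would decrease this sum.

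\begin{proof}[Proof of Theorem~\ref{thm:main}]
For the upper bound, root an $n$-vertex tree $T$ at a centroid $v$. Let $m_1,\dots,m_k\leq\frac n2$ be the orders of the components of $T-v$, so that $\sum_i m_i=n-1$. Together with $v$, the $i$-th component forms a rooted tree with $m_i$ edges. We apply \eqref{eq:union} and Proposition~\ref{prop:local}, and keep the terms of degree at most two in the resulting product:
\begin{align*}
2^{\Delta(T)}\geq\prod_{i=1}^k\Big(1+\frac{m_i}3\Big)
&\geq 1+\frac{n-1}3+\frac1{18}\sum_{i=1}^k m_i(n-1-m_i)\\
&\geq 1+\frac{n-1}3+\frac{(n-1)(n-2)}{36}>\Big(\frac n6\Big)^2.
\end{align*}
So the subtrees that contain $v$ miss more than $2\log_2\frac n6$ vertices on average. Every other subtree lies in a component of $T-v$, and therefore misses at least $\frac n2>2\log_2\frac n6$ vertices. Hence
$$\mu_T<n-2\log_2\frac n6<n-2\log_2 n+6.$$

For the lower bound we use the double-brooms of \cite{jamison,mol}. Let $b=\lceil2\log_2 n\rceil$ and $p=n-2b$, noting that $p\geq2$ because $n\geq22$. Form $T$ by attaching $b$ leaves to each end of a path with $p$ vertices. There are $4^b$ subtrees that contain both ends of the path, and they miss $b$ vertices on average. There are $2(p-1)2^b$ subtrees that contain exactly one end. Those that contain neither end are paths, so there are at most $n^2\leq2^b$ of them. The last two kinds thus account for fewer than $2n\cdot2^b$ subtrees, each missing fewer than $n$ vertices. It follows that
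\[
n-\mu_T\leq\frac{b\cdot4^b+2n^2\cdot2^b}{4^b}\leq b+2<2\log_2 n+3.\qedhere
\]
\end{proof}

\section{Locally extremal trees are brooms}\label{sec:broom}

The idea of this section is to move branches across a single edge, once in each direction, and to show that one of the two moves is an improvement. Such moves are familiar from the Kelmans transformation \cite{kelmans} and from the Gluing Lemma of \cite{mol}. The proof in \cite{cww} also compares a tree with two competitors, obtained there by merging two brooms into one.

For a rooted tree $R$, abbreviate $s(R)$ to $s_R$, and let $x_R=|R|-1-\Delta(R)$ be the average number of edges in a rooted subtree. If $R$ has an edge, then $s_R\geq2$ and
\begin{equation}\label{eq:x}
\frac{s_Rx_R}{s_R-1}\geq1,\qquad \frac{x_R}{s_R-1}\leq\frac12.
\end{equation}
The first inequality holds because all rooted subtrees but one have an edge. The second, due to Jamison \cite{jamison}, holds because there are rooted subtrees of every order up to $|R|$, so that the $j$-th smallest has at most $j-1$ edges.

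Let $uv$ be an edge of a tree $T$, and let $U$ be the component of $T-uv$ containing $u$, rooted at $u$. Write the other component as the union of two trees $A$ and $B$ that are rooted at $v$ and share no other vertex. We define two trees on the same vertex set as $T$:
\begin{itemize}
\item $T^+$ is obtained by replacing every edge $uw$ of $U$ by $vw$, so that $u$ becomes a leaf;
\item $T^-$ is obtained by replacing every edge $vw$ of $B$ by $uw$.
\end{itemize}
The three trees become identical when $uv$ is contracted, and also when $u$ and $v$ are deleted. Consequently, \emph{the subtrees that contain both or neither of $u$ and $v$ have the same vertex sets in $T$, $T^+$ and $T^-$}.

\begin{proof}[Proof of Theorem~\ref{thm:broom}]
Suppose that $\mu=\mu_T(r)$ is maximal and that $T$ is not a broom. Let $v$ be the vertex nearest to $r$ with at least two children. One of these children, say $u$, is not a leaf. Take $A$ to be the path from $r$ to $v$. This determines $B$ and $U$, and each of them has an edge.

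Consider the sum of $|S|-\mu$ over all subtrees $S$ containing $r$. It is zero for $T$, and by maximality it is at most zero for $T^+$ and $T^-$. These sums differ only in the subtrees that contain $v$ but not $u$, and such subtrees contain all of $A$. With $z=\mu-|A|-x_B$, their contributions for $T$, $T^+$ and $T^-$ are respectively
\begin{equation}\label{eq:three}
-s_Bz,\qquad s_Bs_U(x_U-z),\qquad -z-x_B.
\end{equation}
Neither the second nor the third can exceed the first, so
$$s_Ux_U\leq(s_U-1)z\qquad\text{and}\qquad(s_B-1)z\leq x_B.$$
By \eqref{eq:x}, this gives $1\leq z\leq\frac12$, a contradiction.
\end{proof}

\section{Large optimal trees are caterpillars}\label{sec:cat}

For the global mean, the subtrees that contain $u$ but not $v$ also enter the comparison. They are negligible when $s_A$ is large enough. To control $s_A$, we use the following consequence of Proposition~\ref{prop:local}.

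\begin{lemma}\label{lem:two}
For every rooted tree $A$ and every integer $k$ with $1\leq k\leq|A|$,
$$\Delta(A)\geq\frac1{s_A}\binom k2+\log_2\Big(1+\frac{|A|-k}3\Big).$$
\end{lemma}

\begin{proof}
Choose rooted subtrees $A_1\subset\dots\subset A_k$ with $|A_j|=j$, and let $S$ be a uniformly random rooted subtree of $A$. The outcomes $S=A_j$ alone show that $S$ misses at least $\binom k2/s_A$ vertices of $A_k$ on average.

Let $W$ be a component of $A-A_k$, attached to the vertex $w$ of $A_k$, and root $W+w$ at $w$. Given that $w\in S$, the part of $S$ in $W+w$ is a uniformly random rooted subtree. If $w\notin S$, then $S$ misses all of $W$. So on average $S$ misses at least $\Delta(W+w)\geq\log_2(1+|W|/3)$ vertices of $W$. Summing over $W$ completes the proof, since $\prod_W(1+|W|/3)\geq1+(|A|-k)/3$.
\end{proof}

We also use Jamison's theorem \cite[Theorem 3.9]{jamison} that $\mu_T(v)\geq\mu_T$ for every vertex $v$ of every tree $T$. All implied constants below are absolute.

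\begin{proof}[Proof of Theorem~\ref{thm:cat}]
Let $T$ be an optimal tree of large order $n$, and suppose that it is not a caterpillar. Then some vertex $v$ has three neighbors that are not leaves. Consider the three components of $T-v$ containing them, rooted at these neighbors. Discard one of largest order, and call the other two $U$ and $U'$, where $\Delta(U)\leq\Delta(U')$. Let $u$ be the root of $U$, and put $B=U'+v$ and $A=T-U-U'$. We are in the setting of Section~\ref{sec:broom}, both $B$ and $U$ have an edge, and $|A|>\frac n3$. Set
$$z=\mu_T-1-x_A-x_B,\qquad \eps=\frac{ns_U}{s_A}.$$

The sum of $|S|-\mu_T$ over all subtrees $S$ is zero for $T$ and at most zero for $T^+$ and $T^-$. The subtrees that contain $v$ but not $u$ contribute $s_A$ times the quantities in \eqref{eq:three}. In each of the three trees, at most $s_Bs_U$ subtrees contain $u$ but not $v$, so their contribution has absolute value at most $ns_Bs_U=s_As_B\eps$. Comparing the sums as before, we find
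$$s_Ux_U\leq(s_U-1)z+2\eps\qquad\text{and}\qquad(s_B-1)z\leq x_B+2s_B\eps.$$
Since $s_U,s_B\geq2$, these inequalities and \eqref{eq:x} imply
\begin{equation}\label{eq:eps}
\max\{1,x_U\}\leq\frac{s_Ux_U}{s_U-1}\leq z+2\eps\leq\frac12+6\eps.
\end{equation}

It remains to show that $\eps$ is small. Root $T$ at $v$. By \eqref{eq:union} and \eqref{eq:step}, followed by Jamison's theorem and Theorem~\ref{thm:main},
$$\Delta(A)+2\Delta(U)\leq\Delta(A)+\Delta(U)+\Delta(U')\leq\Delta(T)\leq n-\mu_T<2\log_2 n+3.$$
Put $q=n^2/(200s_A)$, so that $\eps=200qs_U/n$. For $k=\lceil|A|/2\rceil>\frac n6$ and large $n$ we have $\binom k2\geq n^2/100$, so Lemma~\ref{lem:two} gives $\Delta(A)\geq2q+\log_2 n-O(1)$. Therefore
$$\Delta(U)\leq\tfrac12\log_2 n-q+O(1).$$
We use this bound twice. First, Proposition~\ref{prop:local} gives $s_U\leq4^{\Delta(U)}=O(n4^{-q})$. Hence $\eps=O(q4^{-q})=O(1)$, and so $x_U=O(1)$ by \eqref{eq:eps}. Second, $U$ has exactly $x_U+\Delta(U)$ edges, so
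$$s_U\leq2^{x_U+\Delta(U)}=O(n^{1/2}2^{-q}).$$
Hence $\eps=O(n^{-1/2}q2^{-q})=O(n^{-1/2})$. But \eqref{eq:eps} requires $\eps\geq\frac1{12}$, which is a contradiction for large $n$.
\end{proof}

We have not tried to optimize the threshold for $n$. The orders above $24$ and below this threshold are not settled by our argument.

\end{document}
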